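# The classification of Fano manifolds with Lefschetz defect two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify complex Fano manifolds with Lefschetz defect 2, in every dimension. Each is given by one of five explicit constructions, and we determine exactly when each construction is Fano. Together with the known results for defect at least 3, this describes all Fano manifolds with defect at least 2. We also answer the open questions of Casagrande [C26].

## 1. Introduction

For a prime divisor $D$ in a complex projective manifold $X$, let $\operatorname{ann}(D)\subset N^1(X)_{\mathbb Q}$ be the space of classes that are numerically trivial on $D$. Put $\delta(D)=\dim\operatorname{ann}(D)$. The *Lefschetz defect* of $X$ is $\delta_X=\max_D\delta(D)$.

### Previous results

Let $X$ be Fano.

- If $\delta_X\ge4$, then $X$ has a del Pezzo surface as a factor (Casagrande [C12]).
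- If $\delta_X=3$, then $X$ is given by one of two explicit constructions (Casagrande, Romano and Secci [CRS]).
- The case $\delta_X=2$, $\rho_X=3$ was settled by Casagrande and Druel [CD].
- Secci [S] and Pastorino [P] listed the fourfolds with $\delta_X=2$ given by the Casagrande–Druel construction. For a non-split version of it, Pastorino found necessary conditions and sufficient conditions to be Fano, with a gap between them.

The best general result for $\delta_X=2$ is due to Casagrande [C14, C26]. After some flips, $X$ is the blow-up of an elementary conic bundle $\varphi\colon P\to Y$. If $\varphi$ has singular fibres there are two cases, and she classifies the first. The second case, the main case where $\varphi$ is smooth, and the structure of the flips remained open; see [C26, §8].

### A construction

A **datum** $(Y,A,L,\varepsilon)$ consists of a projective manifold $Y$ with $-K_Y$ nef and big, a smooth prime divisor $A$, a line bundle $L$, and a class $\varepsilon\in H^1(Y,L)$, subject to the following condition.

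> There are finitely many (possibly no) disjoint smooth subvarieties $\Sigma\subset Y\setminus A$, each a $\mathbb P^r$-bundle for some $r\geq 1$. The $K_Y$-trivial curves are exactly the curves in their fibres. On these fibres $N_{\Sigma/Y}\cong\mathcal O(-1)^{r+1}$ and $L\cong\mathcal O(1)$.

Let $Y^+$ be the standard flop of all the $\Sigma$.

Compactify the $L$-torsor $\varepsilon$ to a $\mathbb P^1$-bundle over $Y$. Its section at infinity has normal bundle $-L$. Blow up the copy of $A$ in this section, and call the result $X'$. Let $S\cong Y$ be the transform of the section.

Each $\Sigma\subset S$ has normal bundle $\mathcal O(-1)^{r+2}$ in $X'$ along its fibres. Blow up each $\Sigma$ and contract the exceptional divisor in the other direction, onto a $\mathbb P^{r+1}$-bundle. Call the result $X(Y,A,L,\varepsilon)$. In it, $S$ becomes $Y^+$.

If $Y$ is Fano and $\varepsilon=0$, this is the Casagrande–Druel construction.

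### Results

**Theorem 1.1.** *A Fano manifold $X$ with $\dim X\geq 3$ and $\delta_X=2$ is isomorphic to one of the following. Throughout, $T$ is a Fano manifold.*

**I.** *$X(Y,A,L,0)$, where $-K_Y+L$ is ample on $Y$ and $-K_{Y^+}-L-A$ is ample on $Y^+$.*

**II.** *$X(Y,A,K_{Y/T},\varepsilon)$, where $Y\to T$ is a smooth $\mathbb P^1$-fibration, $\varepsilon\neq0$, and $-K_{Y^+}-K_{Y/T}-A$ is ample on $Y^+$. Here $X'$ is the blow-up of $Y\times_TY$ along the copy of $A$ in the diagonal.*

**III.** *$X(Y,A,D-3H,\varepsilon)$, where $Y=\mathbb P_T(\mathcal O\oplus\mathcal O(D))$ has tautological class $H$, $A\in|4H|$, $\varepsilon\neq0$, and $-K_T-2D$ and $-K_T+D$ are ample. These are the quartic del Pezzo fibrations of [C26].*

**IV.** *The blow-up of $\mathbb P_T(\mathcal O\oplus M_1\oplus M_2)$, with fibre coordinates $(z:s_1:s_2)$, along*
$$B_1=\{s_2=0,\ z^2=b_1s_1^2\}\quad\text{and}\quad B_2=\{s_1=0,\ z^2=b_2s_2^2\}.$$
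*Here $M_i\in\operatorname{Pic}T$, the section $b_i\in H^0(T,2M_i)$ has smooth non-empty zero divisor, and $-K_T\pm M_1$, $-K_T\pm M_2$ and $-K_T-M_1-M_2$ are ample.*

**V.** *$T\times M$, where $M\subset(\mathbb P^1)^4$ is a smooth divisor of multidegree $(1,1,1,1)$ and $T$ may be a point.*

*Conversely, every variety in this list is a Fano manifold with Lefschetz defect at least $2$.*

In II and III the group $H^1(Y,L)$ is one-dimensional, so $\varepsilon$ involves no choice.

The next theorem answers Questions 8.1 and 8.2 of [C26].

**Theorem 1.2.** *Let $\varphi\colon P\to Y$ be an elementary conic bundle constructed as in the proof of [C26, Theorem 1.3].*

1. *If $\varphi$ is smooth, then $Y$ is weak Fano, and its anticanonical morphism contracts no divisor.*
2. *Case (ii) of [C26, Theorem 1.4] occurs, already in dimension 4. In that case the base $T$ is always Fano and $X$ is of type IV.*

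**Examples.** Take $Y=\mathbb P^1\times\mathbb P^1$ and $T=\mathbb P^1$ in II. This gives the blow-ups of $(\mathbb P^1)^3$ along curves of tridegree $(a,1,1)$ with $1\le a\le3$. These and the threefold in V are the four families of threefolds with $\delta_X=2$ that the Casagrande–Druel construction misses.

For examples with flips, let $Y=\mathbb P_{\mathbb P^1}(\mathcal O\oplus\mathcal O(1)^2)$, with tautological class $H$ and fibre class $h$. A general $A\in|aH|$ with $1\le a\le3$, together with $L=h-(a-1)H$, gives a Fano fourfold of type I.

### Method

Invariants of binary forms show that $Y$ is weak Fano (§3). The main step is to show that, outside type V, the conic bundle can be chosen to have a section containing the flipped locus (§§4–5). The section defines the class $\varepsilon$. If $\varepsilon\neq 0$, vanishing theorems force $Y$ to be a $\mathbb P^1$-fibration, and we classify the possibilities (§6).

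## 2. Tools

The *degree* of a curve is its anticanonical degree. We often omit pull-backs, and we use one letter for a divisor and its birational transforms.

Weak Fano manifolds are simply connected Mori dream spaces, and their extremal rays are spanned by rational curves. On such a manifold we write $N\equiv N_{\rm mov}+N_{\rm fix}$ for the decomposition of an effective class into its stable movable and fixed parts.

For a smooth $\mathbb P^1$-fibration, $\xi$ denotes half the relative anticanonical class. We use three elementary facts.

- On the ruled surface over any curve, $\xi^2=0$.
- A section on which $\xi\equiv\lambda$ has class $\xi+\lambda$ and normal class $2\lambda$.
- If a nonzero effective divisor misses a section, its fibrewise centre of mass is a second section, disjoint from the first.

An *exceptional $\mathbb P^1$-bundle* is a smooth prime divisor $F$ that is a $\mathbb P^1$-bundle whose fibre $\gamma$ satisfies $F\cdot\gamma=-1$. A *special MMP* is an MMP all of whose rays are $K$-negative. On a Fano manifold, the MMP with scaling of $-K$ is special.

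We use the following known results.

**(T1)** [W, Theorem 1.2] Consider a $K$-negative elementary contraction of a projective manifold, with fibres of dimension at most 1. It is a smooth blow-up in codimension 2 or a conic bundle over a smooth base. So either it is a smooth $\mathbb P^1$-fibration, or some prime divisor is covered by contracted rational curves of degree 1.

**(T2)** [C12, Lemmas 2.6 and 2.7] Run a special MMP for $-D$, where $D$ is a prime divisor in a Fano manifold $W$. It ends with a contraction of fibre type. The classes in $\operatorname{ann}(D)$ that are trivial on all birational steps form a space of dimension 0 (*type (a)*) or 1 (*type (b)*).

For any other $m\in\operatorname{ann}(D)$, the first step that is not $m$-trivial contracts an exceptional $\mathbb P^1$-bundle of $W$, with $D\cdot\gamma>0$ and $m\cdot\gamma\ne0$. In type (a), at least $\delta(D)$ divisors are contracted.

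**(T3)** [C14, Proposition 3.7] Let $W\dashrightarrow W'$ be a sequence of steps of a special MMP on a Fano manifold. Let $J\subset W'$ be the indeterminacy locus of the inverse. Then $\operatorname{Sing}W'\subset J$. A curve not contained in $J$ has degree $\ge1$, and degree $>1$ if it meets $J$. A small elementary contraction of $W'$ with fibres of dimension at most 1 has its exceptional locus in $J$.

**(T4)** [C14, §2.3 and Proposition 5.1], [C26, §3] Let $X$ be Fano with $\delta_X=\delta(D)=2$. A special MMP of type (b) for $-D$ consists of flips and one smooth blow-down. It ends with a conic bundle $\varphi\colon P\to Y$ between manifolds, which is finite on $D$.

The centre of the blow-down is a section of $\varphi$ over a smooth prime divisor $A\subset Y$, and $\varphi$ is smooth over $A$. The flips do not meet the two divisors lying over $A$.

Moreover, such a $D$ and such an MMP exist on every Fano manifold with $\delta_X=2$. This is what the proof of [C26, Theorem 1.3] establishes.

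**Lemma 2.1.** *Let $Y$ be a weak Fano manifold of dimension $\ge2$, and let $u\colon\tilde Y\to Y$ be a finite cover with $\tilde Y$ normal.*

*(a) Let $\Delta\equiv u^*M$ be an effective $\mathbb Q$-Cartier divisor, where $M$ is nef and big on general complete intersection surfaces. Then $H^1(\tilde Y,\mathcal L)=0$ for every line bundle $\mathcal L\equiv-\Delta$, and $\operatorname{Supp}\Delta$ is connected. A numerically trivial line bundle that is trivial on $\operatorname{Supp}\Delta$ is trivial.*

*(b) Suppose $u$ is étale outside an effective divisor with zero movable part. Then $\tilde Y$ is rationally connected. Hence numerically trivial line bundles on $\tilde Y$ are trivial, and automorphisms of finite order have fixed points.*

*Proof.* (a) By the Enriques–Severi–Zariski lemma we may restrict to the preimage of a general surface of high degree, and then pass to a log resolution. There Kawamata–Viehweg vanishing gives $H^1(\mathcal L)=0$. It also gives $H^1(\tau(-\Delta_{\rm red}))=0$ for $\tau\equiv0$, since $\Delta_{\rm red}=\lceil\eta\Delta\rceil$ for small $\eta>0$. So sections of $\tau$ on $\Delta_{\rm red}$ extend, which proves the other two claims.

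(b) The MMP for the given divisor contracts it, and ends with a variety of Fano type. The induced cover of that variety is étale in codimension 1. It is therefore of Fano type, and so rationally connected [Z]. Fixed points exist by the holomorphic Lefschetz formula on an equivariant resolution. ∎

## 3. Models

In §§3–6, $X$ is a Fano manifold with $\delta_X=2$ and $\dim X\geq 3$.

A **model** is a projective manifold $X'$, isomorphic to $X$ in codimension 1, with a morphism $\pi\colon X'\to P\to Y$ such that:

- $P\to Y$ is a smooth $\mathbb P^1$-fibration over a projective manifold;
- $X'\to P$ blows up a section of $P$ over a smooth prime divisor $A\subset Y$, which we call the *centre*;
- the stable base locus $Z$ of $-K_{X'}$ misses $\pi^{-1}(A)$ and contains no fibre of $\pi$.

Write $\pi^*A=E+\hat E$, where $E$ is the exceptional divisor, and let $e,\hat e$ be the fibres of $E,\hat E$. Contracting $\hat E$ gives a second smooth $\mathbb P^1$-fibration $\hat P\to Y$, so $E$ and $\hat E$ play symmetric roles. By adjunction, $K_{X'/Y}$ is trivial on $E\cap\hat E\cong A$.

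The map $X'\dashrightarrow X$ is given by $|-mK_{X'}|$ for large divisible $m$. It is an open immersion on $X'\setminus Z$. A curve $C\not\subset Z$, with transform $\tilde C\subset X$, satisfies
$$-K_{X'}\cdot C\ \ge\ -K_X\cdot\tilde C\ \ge\ 1, \tag{3.1}$$
and the first inequality is strict exactly when $C$ meets $Z$.

We also have $\operatorname{codim}Z\ge3$. Indeed, blowing up a component of codimension 2 would give an exceptional divisor of discrepancy $<1$ over the smooth variety $X$.

The model is **adapted** to a prime divisor $D\subset X'$ if $Z\subset D$ and there are $x,y\in\operatorname{ann}(D)$ with
$$x\cdot e=y\cdot\hat e=0,\qquad x\cdot\hat e=y\cdot e=1 .$$
In this case $D$ is finite over $Y$.

An MMP as in (T4) with $\varphi$ smooth gives a model adapted to $D$, by blowing the centre up again. Indeed, the flipped loci lie in $D$. Each flip contracts a curve of $D$, since otherwise its fibres would be curves, contrary to (T3). So the flips, lifted to the blow-up, are trivial for $\operatorname{ann}(D)$ and preserve it. Finally, by (T2), no nonzero class in $\operatorname{ann}(D)$ vanishes on both $e$ and $\hat e$.

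**Sections.** Let $S$ be a section of $\pi$. It misses one of $E,\hat E$, and we always label them so that $S\cap E=\emptyset$. Then the image of $S$ in $\hat P$ contains the image of $\hat E$. Let $-L$ be its normal bundle in $\hat P$. Its complement in $\hat P$ is $X'\setminus(S\cup\hat E)$, which is an $L$-torsor with some class $\varepsilon\in H^1(Y,L)$. We have
$$-K_{X'}=(-K_Y+L)+2S+\hat E,\qquad N_{S/X'}=-L-A. \tag{3.2}$$
Both $E$ and $L+S+\hat E$ are trivial on $S$. Hence the model is adapted to $S$ if and only if $Z\subset S$.

**Proposition 3.1.** *For every model, $-K_Y$ is semiample and big. The exceptional locus of the anticanonical morphism $\nu\colon Y\to\bar Y$ lies in $\pi(Z)$. In particular it has codimension $\geq 2$ and misses $A$.*

*Proof.* A section of $-mK_{X'}$ gives a section of $-mK_P$. This is a family of binary forms of degree $2m$ with coefficients in $-mK_Y$. An $\mathrm{SL}_2$-invariant of degree $t$ turns it into a section of $-mtK_Y$.

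Fix $p\in Y$, and take a general section with $m$ large and divisible. If $p\in A\cup\pi(Z)$, the form at $p$ has a fixed part of degree exactly $m$; for $p\in\pi(Z)$ this follows from (3.1). Otherwise the form has no fixed part. The remaining roots are simple.

So no root has multiplicity greater than $m$, and the form is semistable. Some invariant is therefore nonzero at $p$. Thus $-K_Y$ is semiample.

Now let $H$ be ample on $Y$ and let $\eta>0$ be small. Then $-K_X-\eta H$ is ample on $X$, so the stable base locus of $-K_{X'}-\eta H$ lies in $Z$. The same argument shows that the stable base locus of $-K_Y-\eta H$ lies in $\pi(Z)$. The remaining claims follow. ∎

This proves Theorem 1.2(1).

**Lemma 3.2.** *Let $C\subset Y$ be a rational curve of degree $d$.*

*(a) If $d\le1$, then $A\cdot C\le0$.*

*(b) If $C\subset A$ and $\pi$ has a section, then $-L\cdot C\le2(d-1)$.*

*Proof.* We work over the normalization of $C$.

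Suppose that $C$ meets $A$ and $C\not\subset A$. The ruled surface $P_C$ has either a negative section, or a section of square zero that meets the centre. The transform of this section in $X'$ has degree $\le d-1$. It meets $E\cup\hat E$, so it is not contained in $Z$. Hence $d\ge2$.

Suppose that $C\subset A$. Its lift $\sigma\subset E\cap\hat E$ has degree $d$. On the ruled surface $E_C$, the fibres have degree 1 and a minimal section has degree $\geq 1$. So $\sigma$ is equivalent to a minimal section plus at most $d-1$ fibres. Hence $\hat E\cdot\sigma=\sigma^2\le2(d-1)$, and symmetrically $E\cdot\sigma\le2(d-1)$. This finishes (a). Part (b) follows because (3.2) gives $\hat E\cdot\sigma=-L\cdot C$. ∎

Consider a model adapted to $D$. Put $k=D\cdot(e+\hat e)$, and let $D_P\subset P$ be the image of $D$. The class $x$ descends to $P$; write $x=\xi-N/2$ with $N\in N^1(Y)_{\mathbb Q}$. Pushing the relation $x\cdot D_P\equiv0$ forward to $Y$ gives
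$$D_P/k\equiv x+N,\qquad -K_{P/Y}\equiv x+D_P/k. \tag{3.3}$$

**Proposition 3.3.** *Suppose the model is adapted to $D$.*

*(a) The map $X\dashrightarrow\bar Y$ is a morphism.*

*(b) Let $D^*\subset X$ be a prime divisor dominating $\bar Y$, with $\delta(D^*)=2$. Then some model over $\bar Y$ is adapted to $D^*$.*

*Proof.* (a) Let $\Lambda$ be the transform on $X$ of $\pi^*(-K_Y)$. Its stable base locus misses the open set $X'\setminus Z$.

Let $\ell$ be a fibre of $\pi$ meeting $Z$. By (3.1), its transform $\tilde\ell\subset X$ has degree 1. Since $x$ is trivial on $Z$, the negativity lemma shows that $x$ and its transform on $X$ have the same pull-back to a common resolution. So $x\cdot\tilde\ell=1$. Then (3.3) gives
$$\Lambda\cdot\tilde\ell=-(D\cdot\tilde\ell)/k\le0.$$
As $\tilde\ell$ is not in the stable base locus of $\Lambda$, we get $\Lambda\cdot\tilde\ell=0$.

Every point of $X$ lies on a limit of general fibres, which is a connected cycle of degree 2. Such a limit is either a fibre of $\pi$ missing $Z$, or of the form $\tilde\ell+\ell'$ with $\ell'$ irreducible. In the second case $\Lambda\cdot\tilde\ell=\Lambda\cdot\ell'=0$, so a general section of a multiple of $\Lambda$ vanishes nowhere on the cycle. Thus $\Lambda$ is semiample.

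(b) Run a special MMP for $-D^*$ over $\bar Y$. Outside a subset of codimension $\geq 2$, the map $X\to\bar Y$ coincides with $\pi$. So the MMP can contract only $E$ or $\hat E$, and not both. It is therefore of type (b). Its final conic bundle is smooth in codimension 1 on the base, hence smooth. ∎

## 4. Fibred models

A model is **fibred** if there is a smooth $\mathbb P^1$-fibration $Y\to T$ such that $A$ is finite over $T$. We write $f$ for its fibre and put $\alpha=A\cdot f\ge1$.

**Lemma 4.1.** *A fibred model has the following properties.*

*(a) $T$ is Fano.*

*(b) Curves in the fibres of $X'\to T$ have positive degree, and those of degree 1 miss $Z$.*

*(c) The fibres of $P\to T$ are all $\mathbb F_1$ or all $\mathbb F_0$.*

- *In the first case, the negative sections sweep out a section of $\pi$ that misses $Z$ and has $L\cdot f=1-\alpha$.*
- *In the second case, $P=Y\times_TY'$ for a smooth $\mathbb P^1$-fibration $Y'\to T$. The centre embeds in $Y'$, and $X'\to Y'$ is also a fibred model.*

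*The same holds for $\hat P$. The fibres of $P$ and $\hat P$ agree exactly when $\alpha$ is even.*

*(d) If a section $S$ has $L\cdot f=-2$, then $Z\subset S$.*

*Proof.* (a) Let $C\subset T$ be a rational curve of degree $d\le0$, and write $Y_C=\mathbb F_a$. A minimal section has degree $d-a\ge0$ in $Y$, so $d=a=0$. Then $Y_C$ is covered by $K_Y$-trivial curves. One of them meets $A$, contrary to Proposition 3.1. Since $NE(T)$ is spanned by finitely many rational curves, $T$ is Fano.

(b) Such a curve is a fibre of $\pi$ or meets $E\cup\hat E$. So it is not contained in $Z$, and (3.1) applies.

(c) Suppose a fibre is $\mathbb F_a$ with $a\ge1$. The transform $\sigma$ of its negative section has degree $2-a-E\cdot\sigma$. By (b), $a=1$ and $\sigma$ misses $E$ and $Z$. The parity of $a$ is constant over $T$, and it changes by $\alpha$ in passing to $\hat P$.

If $a=0$, the second ruling defines $Y'$. By (b), no curve of that ruling contains a length 2 subscheme of the centre. So the centre embeds in $Y'$. The conditions on $Z$ for the new model also follow from (b).

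(d) If $\varepsilon$ vanished on a fibre $f$, then (3.2) would give a curve of degree 0, contrary to (b). So $\varepsilon$ trivializes the first direct image of $L$ on $T$, which means $L=K_{Y/T}$. Now $-K_{X'}=-K_T+2S+\hat E$. By (a), $Z\subset S\cup\hat E$, and $Z$ misses $\hat E$. ∎

**Lemma 4.2.** *Suppose that a fibred model has $\alpha=1$, and that some nonzero effective divisor of $Y$ misses $A$. Then some model is adapted to a section with $\varepsilon=0$.*

*Proof.* There is a section $\Theta$ of $Y\to T$ disjoint from $A$. So $\mathbb C^*$ acts on $Y$ with fixed locus $A\sqcup\Theta$. By Lemma 4.1(c), $X'$ is the blow-up of some $Y\times_TY'$ along a section $(A,A')$, and the action lifts to $X'$.

The model $X'\to Y'$ has two disjoint sections: $\Theta\times_TY'$, and the transform of $A\times_TY'$. The set $Z$ is closed, is invariant, contains no fibre and misses the singular fibres. So it lies in these two sections. It misses the second, which is contained in $E\cup\hat E$. ∎

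**Proposition 4.3.** *Take an adapted model and a nonzero $m\in\operatorname{ann}(A)\subset N^1(Y)_{\mathbb Q}$. Then there is a fibred model $X^\flat\to Y^\flat\to T$, with the same $\bar Y$, $E$ and $\hat E$, such that $m\cdot f\neq0$. Moreover:*

- *every $K$-trivial curve $C\subset Y^\flat$ has $m\cdot C\neq0$;*
- *every divisor class of $X^\flat$ restricts on $E\cap\hat E$ to a pull-back from $T$.*

*Proof.* **Step 1: an exceptional $\mathbb P^1$-bundle.** The divisor $D$ to which the model is adapted meets, say, every $e$. Then $x$ is trivial on $E$. The class $\hat x=-K_{X'/Y}-x$ is trivial on $\hat e$ and on $E\cap\hat E$, hence on $\hat E$. Since $\delta_X=2$, we have on $X$
$$\operatorname{ann}(E)=\langle m,x\rangle,\qquad \operatorname{ann}(\hat E)=\langle m,\hat x\rangle .$$
These two spaces meet in $\langle m\rangle$.

We claim that there is an exceptional $\mathbb P^1$-bundle $F\subset X$, with fibre $\gamma$, such that $m\cdot\gamma\ne0$ and $(E+\hat E)\cdot\gamma>0$.

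Run a special MMP for $-E$. If some birational step is not $m$-trivial, (T2) gives $F$. Otherwise the MMP is of type (b). It then gives two exceptional $\mathbb P^1$-bundles $F_1,F_2$ with $m\cdot\gamma_1=0$, $m\cdot\gamma_2\neq0$ and $F_2\cdot\gamma_1=1$.

No $\gamma_2$ lies in $E\cup\hat E$. So if $(E+\hat E)\cdot\gamma_2=0$, then $F_2$ misses $E\cup\hat E$, and hence $F_2\in\langle m\rangle$. This contradicts $F_2\cdot\gamma_1=1$. So we may take $F=F_2$.

By symmetry, assume $E\cdot\gamma>0$. Write $N_1(\cdot)$ for the span in $N_1(X)$ of the curves in a subvariety. Then
$$N_1(F)\cap m^\perp=N_1(F\cap E)\subset N_1(E).$$
If $\hat E\cdot\gamma=0$, then $F$ misses $\hat E$. If $\hat E\cdot\gamma>0$, then also $N_1(F)\cap m^\perp\subset N_1(\hat E)$. In both cases $N_1(F)\cap\langle e,\hat e\rangle=0$. It follows that $F\cdot e>0$, and that some $x_F\in\operatorname{ann}(F)$ has $x_F\cdot e=0$ and $x_F\cdot\hat e=1$.

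**Step 2: a model whose flips miss $F$.** Using Proposition 3.3(a), run a special MMP for $-x_F$ over $\bar Y$. Outside $\nu\pi(Z)$, it contracts $\hat E$ and ends with $\hat P\to Y$. Its other steps are flips over $\nu\pi(Z)$. For the moment we work over $\bar Y\setminus\nu(A)$.

Suppose inductively that the flips so far have missed $F$. The next ray is $x_F$-positive, so it contains no curve of $F$. If its locus meets $F$, then every contracted curve meets $F$, and the fibres have dimension 1. By (T3), such a ray is not small. So all flips miss $F$.

For the same reason, the final contraction $P^\flat\to Y^\flat$ has one-dimensional fibres, and no fibre component lies in the set $J$ of (T3). We now argue as in [CD] and [C14, §2.3]. A fibre has degree 2, so by (T3) a fibre meeting $J$ is irreducible and generically reduced. By [K, II.2.8], the contraction is smooth along such a fibre. That fibre contains smooth points of $P^\flat$, so $Y^\flat$ and $P^\flat$ are smooth there. Elsewhere the contraction is a conic bundle with no discriminant divisor, hence smooth.

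Blowing $\hat E$ up again gives a model $X^\flat\to Y^\flat$. In it $F$ is unchanged and is finite over $Y^\flat$.

**Step 3: the fibration.** Every curve in $F$ is numerically an effective cycle in $F\cap E$ plus a multiple of $\gamma$. Hence every curve $C\subset Y^\flat$ satisfies
$$C\equiv C_A+c\,\pi_*\gamma ,$$
with $C_A$ an effective cycle in $A$ and $c\in\mathbb Q$.

Let $H$ be ample on $Y^\flat$. The class $H-\frac{H\cdot\gamma}{m\cdot\gamma}\,m$ has intersection number $H\cdot C_A$ with $C$. So it is nef, and it cuts out the extremal ray spanned by $\pi_*\gamma$.

This ray is of fibre type and is $A$-positive. It contains no curve of $A$, because $m\cdot\gamma\neq 0$. So its fibres are curves. By Lemma 3.2(a) and (T1), its contraction is a smooth $\mathbb P^1$-fibration $Y^\flat\to T$.

If $m\cdot C=0$, then $C\equiv C_A$, which has positive degree by Proposition 3.1. Finally, $m,x,\hat x$ span $N^1(X^\flat)$ modulo $N^1(T)$, and all three are trivial on $E\cap\hat E$. ∎

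## 5. Finding a section

**Theorem 5.1.** *Suppose the conic bundle in (T4) is smooth. Then $X$ is of type V, or some model is adapted to a section.*

We start with the model given by (T4), adapted to $D$. If $k=1$, then $D$ is a section. So assume $k\ge2$.

### 5.1. The case $\operatorname{ann}(A)=0$

In this case every nonzero effective divisor on $Y$ meets $A$. By symmetry assume $D\cdot\hat e>0$, and put $q=D\cdot e$. The centre misses $D_P$ if $q=0$, and lies in $D_P$ if $q>0$. We first show:
$$q>0\quad\Longrightarrow\quad N\equiv\tfrac qkA\ \text{ and }\ Z=\emptyset. \tag{5.1}$$

If $q>0$, both $x$ and $y$ are trivial on $E\cap\hat E$. There we have $E\equiv2\xi\equiv N$. The class $y-x+E$ comes from $Y$ and agrees with $N$ on $A$, so it equals $N$. Restricting to $D$ and pushing forward to $Y$ gives $qA\equiv kN$.

By (3.3), $-K_{X'}\equiv-K_Y+2x+N-E$. This agrees with $-K_Y$ on $Z$. So $-K_{X'}$ is nef and big, hence semiample, and (5.1) follows.

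Let $u\colon\tilde Y\to Y$ be the normal Galois closure of $D\to Y$, with group $\Gamma$. Then $D_P$ pulls back to a sum of sections $S_1,\dots,S_k$ of $\tilde P=P\times_Y\tilde Y$. Since $x$ is trivial on them, each $S_i$ has class $x+N$ and normal class $N$.

For $i\neq j$, the intersection $S_i\cap S_j$ is an effective Cartier divisor $N_{ij}\equiv u^*N$ on $\tilde Y$. So $N$ is an effective class. Stable fixed parts are numerical invariants and are compatible with finite pull-back [N, III.5.16]. Hence $N_{ij}\ge u^*N_{\rm fix}$, with equality if $N_{\rm mov}=0$.

**Suppose $q>0$ and $N_{\rm mov}\ne0$.** Then $A$ is movable and $A|_A\not\equiv0$. So $N$ is nef and big on general surfaces. By Lemma 2.1(a), the extension defined by $S_1$ splits. This gives a section $G\equiv x$ of $\tilde P$.

Such a section is unique, since two of them would meet in an effective divisor of class $-N$. So $G$ descends to $P$. It misses $D_P$, because $x$ is trivial on $D_P$, and therefore it misses the centre. As $Z=\emptyset$, the model is adapted to $G$.

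**Suppose $q=0$ or $N_{\rm mov}=0$.** We construct a section by averaging the $S_i$.

The bundle $\mathcal O(S_i-S_j)$ is the pull-back of a numerically trivial line bundle $\tau_{ij}$ on $\tilde Y$. Its canonical rational section is constant and nonzero along each fibre over $N_{ij}$, away from $S_i\cap S_j$. If $q=0$, this section is also invertible along the centre. If $q>0$, then $N_{ij}=\frac qku^*A$.

In both cases we get a trivialization $t_{ij}$ of $\tau_{ij}$ on $\operatorname{Supp}(N_{ij}+u^*A)$. Locally, $t_{ij}$ is obtained by evaluating on a section of $\tilde P$ that misses $S_i\cup S_j$ and, if $q=0$, extends the centre.

*Claim: $\tau_{ij}$ is trivial, and $u^{-1}(A)$ lies in one connected component of $\operatorname{Supp}(N_{ij}+u^*A)$.*

Assume first that $N_{\rm mov}\ne0$. A general member of a multiple of $N_{\rm mov}$ meets $A$ properly and non-trivially. So $N_{\rm mov}+\eta A$ is nef and big on general surfaces for small $\eta>0$. The claim follows from Lemma 2.1(a), applied to $\Delta=N_{ij}-u^*N_{\rm fix}+\eta\,u^*A$.

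Assume now that $N_{\rm mov}=0$. Then $u$ is étale outside $N_{\rm fix}$, so Lemma 2.1(b) applies and $\tau_{ij}$ is trivial. The set $\operatorname{Supp}N_{\rm fix}\cup A$ is connected. So $\Gamma$ permutes the connected components of its preimage transitively.

Every non-trivial element of $\Gamma$ has a fixed point, and this point lies in that preimage. So every element of $\Gamma$ preserves some component. By Jordan's lemma, a transitive action on two or more objects has an element that fixes none of them. Hence there is only one component, and the claim is proved.

By the claim, the $S_i$ are cut out by sections $s_i$ of a single line bundle, and the $t_{ij}$ are constant on $u^{-1}(A)$. Scale the $s_i$ so that these constants are 1. This determines the $s_i$ up to a common scalar. So the divisor of $s=\sum s_i$ is $\Gamma$-invariant.

If $q=0$, then $s=ks_1\ne0$ along the centre. If $q>0$, then $s=ks_1$ on the fibres over $A$, and there it vanishes exactly on the centre.

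In both cases $\operatorname{div}s$ contains no fibre over $A$. Since every divisor on $Y$ meets $A$, it has no vertical component. View $s$ as a section of the rank 2 direct image bundle on $\tilde Y$. Its zero locus then has codimension $\geq 2$. That bundle has $c_2=0$, because $s_1$ vanishes nowhere. So the zero locus of $s$ is empty.

Thus $\operatorname{div}s$ descends to a section $S\equiv D_P/k$ of $P$ that misses or contains the centre. Its transform is a section of $\pi$. If $q>0$, then $Z=\emptyset$. If $q=0$, then $S\equiv D/k$ is negative on the flipped curves of the MMP, so $Z\subset S$. In both cases the model is adapted to $S$.

### 5.2. The case $\operatorname{ann}(A)\ne0$

Replace the model by the fibred model of Proposition 4.3.

If $P$ or $\hat P$ has fibres $\mathbb F_1$, Lemma 4.1(c) gives a section missing $Z$. It has Picard number $\rho_X-2$, so it has $\delta=2$ on $X$. Proposition 3.3(b) then gives a model adapted to it.

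So assume that $P=Y_1\times_TY_2$ and $\hat P=Y_1\times_TY_3$, where $Y_1=Y$. We have three fibred models $\pi_i\colon X'\to Y_i$, and $A\cong E\cap\hat E$ embeds in each $Y_i$. Since $\alpha$ is even and $T$ is simply connected, $A\to T$ is ramified.

**The degree $\alpha$ is 2.** By Proposition 4.3, $\xi_i|_A\equiv\lambda_i$ for a class $\lambda_i$ on $T$. It follows that $A\equiv\alpha(\xi_i+\lambda_i)$ on $Y_i$, and that $K_{A/T}\equiv(2\alpha-2)\lambda_i$. So all $\lambda_i$ equal one nonzero class $\lambda$.

The class $-2K_{X'/Y_1}=2\xi_2+2\xi_3-\pi_1^*A$ is trivial on $E\cap\hat E$. This says $4\lambda=2\alpha\lambda$, so $\alpha=2$.

Let $\iota$ be the involution of $A$ over $T$, let $R\subset A$ be the ramification divisor, and let $\Delta\sim2B$ be the branch divisor, which is smooth. Then $A\equiv2\xi_i+B$ on $Y_i$. We need the following fact.

> (5.2) Let $C\subset T$ be a rational curve of degree 1 with $B\cdot C>0$. Then $B\cdot C=1$, and each ruled surface $(Y_i)_C$ has a section missing $A$.

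To see this, write $(Y_i)_C=\mathbb F_a$. A minimal section $\sigma$ has degree $1-a\ge0$. By Lemma 3.2(a), $A\cdot\sigma=B\cdot C-a\le0$. So $a=B\cdot C=1$. Then $\sigma$ is $K$-trivial, so it misses $A$.

Now consider any contraction $h\colon T\to\mathbb P^1$ for which $\Delta$ lies in fibres; if $\dim T=1$, take the identity. The general fibre of $h$ is simply connected. So $A$ is the normalized base change of a double cover $C_0\to\mathbb P^1$.

**Suppose that $g(C_0)>0$ for some such $h$.** Take an extremal ray of $T$ that $h$ does not contract. Its fibres have dimension at most 1. For a rational curve $C$ in this ray, the double cover of $C$ dominates $C_0$, so $B\cdot C\ge2$. By (5.2) and (T1), the ray defines a smooth $\mathbb P^1$-fibration $T\to T'$.

A simply connected smooth $\mathbb P^1$-fibration with two disjoint finite multisections, neither supported on a section, is a product in which both are constant [C26, Lemma 2.6]. Apply this to two pairs of fibres of $h$. We get $T=T'\times\mathbb P^1$ and $A=T'\times C_0$.

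Each $Y_i$ has a section over a component $T'\times\{pt\}$ of $\Delta$, so its Brauer class vanishes. Hence $Y_i$ is the projectivized direct image of a line bundle on $A$. Since $\operatorname{Pic}A=\operatorname{Pic}T'\times\operatorname{Pic}C_0$, the pairs $(Y_i,A)$ are products with $T'$. Therefore $X'=T'\times M$ for a threefold $M$.

As $\operatorname{codim}Z\ge3$, the stable base locus of $-K_M$ is finite, hence empty. So $X=X'$, and $M$ is a Fano threefold with $\rho_M=4$ and $h^{1,2}(M)>0$. By [MM], $M$ is No. 4.1 or No. 4.2. The first gives type V. The second is $X(\mathbb P^1\times\mathbb P^1,A,\mathcal O(-1,-1),0)$ with $A$ of bidegree $(2,2)$, and then $X$ has a model adapted to a section.

**Suppose that $C_0$ is rational for every such $h$.** The divisor $A\subset Y_i$ splits in $Y_i\times_TA$ as $\sigma_i+\iota\sigma_i$. Since $\xi_i|_A$ comes from $T$, the bundle $\mathcal O(\sigma_i-\iota\sigma_i)$ is the pull-back of a numerically trivial line bundle $\tau_i$ on $A$. As in §5.1, $\tau_i$ is trivial on $R$.

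We show that $\tau_i$ is trivial. If some $h$ exists, then $A$ is rationally connected by [GHS], and this suffices. Otherwise $\dim T\geq 2$, and there are three cases.

- If $\Delta_{\rm mov}=0$, apply Lemma 2.1(b).
- If a general member of a multiple of $\Delta_{\rm mov}$ meets a component $\Theta$ of $\Delta$, apply Lemma 2.1(a) to the pull-back of $(\Delta-\Delta_{\rm fix})+\eta\Theta$.
- In the remaining case a general member misses $\Delta$. It then misses the member supported on $\Delta$, so $\Delta_{\rm mov}$ defines a contraction $h$. We have excluded this.

So there is a rational function $g_i$ on $Y_i\times_TA$ with divisor $\sigma_i-\iota\sigma_i$. Scale it so that $\iota^*g_i=1/g_i$. Over each component of $R$, the function $g_i$ is then constant, equal to $\pm1$. In this way each component of $\Delta$ gets a *sign vector* in $\{\pm1\}^3$.

The general fibre of $X'\to T$ is a sextic del Pezzo surface, and the $\pi_i$ are its three conic bundles. On it, $\operatorname{div}g_i$ is the difference of the two singular fibres of $\pi_i$. The hexagon of lines shows that these three differences, with suitable signs, sum to zero. So some product $g_1^{\pm1}g_2^{\pm1}g_3^{\pm1}$ has no zeros or poles on $X'\times_TA$, and is constant. Hence all sign vectors have the same product of coordinates.

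*At most two sign vectors occur.* Suppose that components $\Delta_1,\Delta_2,\Delta_3$ have distinct sign vectors.

If two of them are numerically proportional, they support whole fibres of some $h$. Then $C_0\to\mathbb P^1$ has at least three branch points, so $C_0$ is not rational. This is a contradiction.

Otherwise $\langle\Delta_2,\Delta_3\rangle\subset\operatorname{ann}(\Delta_1)$ has dimension 2. Apply (T2) on the Fano manifold $T$. It gives a rational curve $C$ of degree 1 that meets $\Delta_1$ and, say, $\Delta_2$. By (5.2), each $(Y_i)_C$ has a section missing $A$. On the preimage of this section, a connected complete curve, $g_i$ is regular and hence constant. So $\Delta_1$ and $\Delta_2$ have the same sign vector, again a contradiction.

Two vectors in $\{\pm1\}^3$ with the same product agree in some coordinate. So, after changing its sign if necessary, some $g_i$ equals 1 over all of $R$.

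Remove the pull-back of $R$ from the divisor of zeros of $g_i-1$. What remains is an $\iota$-invariant effective divisor of class $\iota\sigma_i-R$. This class is trivial on $\sigma_i$, and the divisor does not contain $\sigma_i$. So the divisor is a section disjoint from $\sigma_i$. It descends to a section $G$ of $Y_i\to T$ that misses $A$.

Choose $j$ such that $X'$ is the blow-up of $Y_i\times_TY_j$ along $A$. Then $S=G\times_TY_j$ is a section of $\pi_j$ with $L\cdot f=-2$. By Lemma 4.1(d), the model $\pi_j$ is adapted to $S$. This proves Theorem 5.1. ∎

## 6. Models adapted to a section

Fix a model adapted to a section $S$, with $L$ and $\varepsilon$ as in §3.

**Proposition 6.1.** *The quadruple $(Y,A,L,\varepsilon)$ is a datum, $X\cong X(Y,A,L,\varepsilon)$, and $-K_{Y^+}-L-A$ is ample.*

*Proof.* Let $C\subset Y$ be a $K_Y$-trivial rational curve. It misses $A$. Every minimal section of the ruled surface $X'_C$ has degree $\le0$, so it lies in $Z\subset S$. Thus $S_C$ is the only minimal section, and $L\cdot C=-S_C^2>0$. So $L$ is $\nu$-ample.

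Let $U\subset\bar Y\setminus\nu(A)$ be an affine open set. By Kawamata–Viehweg vanishing, $\varepsilon$ vanishes over $U$. So $X'_U=\mathbb P(\mathcal O\oplus L)$ has a fibrewise $\mathbb C^*$-action, fixing $S$ and a disjoint section $G$. By Proposition 3.3(a), $X_U$ is the relative anticanonical model of $X'_U$, so the action passes to $X_U$. Orient it so that $G$ is the source and $S$ is the sink.

We now argue as for actions of bandwidth two [ORSW]. For a fixed component, let $\mu$ be the sum of its tangent weights. Since $-K_X$ is ample, $\mu$ strictly decreases along orbits. We have $\mu(G)=1$ and $\mu(S)=-1$. Hence every other fixed component $\Pi_0$ has $\mu=0$.

So every non-trivial orbit has an end on $G$ or on $S$, and therefore has trivial stabilizer. The normal weights of $\Pi_0$ are thus $+1$ and $-1$, each with the same multiplicity $r+1$.

By the Białynicki-Birula decomposition, the closures of the orbits from $\Pi_0$ to $S$ form a $\mathbb P^{r+1}$-bundle $\Pi$ over $\Pi_0$. It meets $S$ in a bundle of hyperplanes. The normal bundle of $\Pi$ has weight $-1$ on $\Pi_0$ and weight $0$ on $\Pi\cap S$. So it is $\mathcal O(-1)^{r+1}$ on the fibres.

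Perform the standard flip of each $\Pi$. The result has only two fixed components, both divisors. It is therefore the $\mathbb P^1$-bundle over $G$ that completes the normal bundle of $G$, namely $X'_U$. We have $r\ge1$ because $X$ and $X'$ are isomorphic in codimension 1.

So $Z\subset S\cong Y$ is a disjoint union of $\mathbb P^r$-bundles $\Sigma$, with the required normal bundles and with $L=\mathcal O(1)$ on the fibres. These fibres are $K_Y$-trivial. Conversely, every $K_Y$-trivial curve lies in some $\Sigma$, by Proposition 3.1. It lies in a fibre, because $-K_X=-K_Y+S+G$ shows that $\Pi_0$ contains no curve contracted in $\bar Y$.

Finally, $-K_{Y^+}-L-A$ is the restriction of $-K_X$ to $S\cong Y^+$, so it is ample. ∎

**Theorem 6.2.** *If some model is adapted to a section, then $X$ is of type I, II or III.*

*Proof.* If $\varepsilon$ vanishes on a curve $C\to Y$, then $C$ lifts to $X'\setminus(S\cup\hat E)$, which misses $Z$. So (3.1) and (3.2) give
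$$\varepsilon|_C=0\quad\Longrightarrow\quad(-K_Y+L)\cdot C>0. \tag{6.1}$$
If $\varepsilon=0$, it follows that $-K_Y+L$ is ample, and $X$ is of type I. So assume $\varepsilon\ne0$.

**Step 1: either $X$ is of type I, or there is a smooth $\mathbb P^1$-fibration $Y\to T$ with $L\cdot f\le-2$.**

By Kodaira vanishing, $-K_Y+L$ is not ample. Choose an extremal ray $R$ with $(-K_Y+L)\cdot R\le0$. It is $K$-negative, since $L$ is $\nu$-ample. By (6.1), $\varepsilon$ is nonzero on every curve in $R$. In particular $L\cdot C\le-2$ for the rational curves $C$ in $R$.

Suppose a fibre of the contraction of $R$ contained a surface. Then $-L$ would be ample on its normalization, and Mumford's vanishing theorem would give $\varepsilon=0$ there. So the fibres have dimension at most 1.

By (T1), either we are done, or some prime divisor $\Theta$ is covered by rational curves $C$ in $R$ of degree 1. Assume the latter. By Lemma 3.2, these curves miss $A$.

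On the ruled surface $X'_C$, the section $S_C$ has positive square. Any other section $\sigma$ is not contained in $Z$, so its degree $1+\sigma^2$ is positive. Hence $X'_C=\mathbb F_0$. Its horizontal rulings have degree 1 and are not contained in $Z$, so they miss $Z$. Thus $\Theta$ misses $A\cup\pi(Z)$.

Apply Proposition 4.3 with $m=\Theta$. The $K$-trivial curves of $Y^\flat$ lie over $\nu\pi(Z)$, so they miss $\Theta$. By that proposition there are no such curves. Hence $\bar Y=Y^\flat$ is smooth, the small morphism $\nu$ is an isomorphism, and our model is fibred.

If $L\cdot f=-1$, then $H^1(Y,L)=0$, which is excluded. If $L\cdot f\ge0$, the curve $S_f$ has degree $2-L\cdot f-\alpha\ge1$, so $\alpha=1$. Lemma 4.2 then gives type I. This proves Step 1.

From now on write $L\cdot f=-w-2$ with $w\ge0$. By (6.1), $\varepsilon$ is nonzero on every $f$.

**Step 2: if $w=0$, then $X$ is of type II.**

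The class $\varepsilon$ trivializes the first direct image of $L$ on $T$. So $L=K_{Y/T}$, and $\varepsilon$ spans $H^1(Y,K_{Y/T})=\mathbb C$. The corresponding torsor is the complement of the diagonal in $Y\times_TY$.

It remains to see that $T$ is Fano. Let $C\subset T$ be a rational curve and $\sigma$ a minimal section of $Y_C$. Then
$$-K_T\cdot C=-K_Y\cdot\sigma+L\cdot\sigma .$$
Both terms on the right are $\ge0$. They are not both zero, because $L$ is $\nu$-ample. So $T$ is Fano.

**Step 3: restrictions when $w\ge1$.**

By Lemma 3.2(b), $A$ contains no fibre $f$, so the model is fibred. The curve $S_f$ has degree $w+4-\alpha$, so $\alpha\le w+3$.

Let $C\to T$ be a smooth projective curve over which $A$ splits into sections $a_1,\dots,a_\alpha$ of $Y_C$. Let $I\subset\{1,\dots,\alpha\}$ satisfy $w+2-|I|=2j$ with $j\ge1$ an integer. Put $a_I=\sum_{i\in I}a_i$. The image of $\varepsilon$ in $H^1(Y_C,L+a_I)$ defines a $\mathbb P^1$-bundle $P_I$ over $Y_C$.

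We claim that $P_I$ is trivial over every $f$. If not, the torsor $\varepsilon|_f$ has a rational section with poles bounded by $a_I$ plus a divisor of degree $j-1$. Its closure $\sigma\subset X'$ satisfies
$$(S+\hat E)\cdot\sigma\le|I|+j-1,\qquad S\cdot\sigma\le j-1 .$$
By (3.2), $\sigma$ has degree at most $-w+|I|+2j-2=0$. This contradicts Lemma 4.1(b).

So $P_I$ is pulled back from $C$, and its discriminant $c_1^2-4c_2=(L+a_I)^2$ vanishes. Since $(L+a_I)\cdot f\neq 0$, this means
$$L+a_I\in\mathbb Q\,\xi\quad\text{in }N^1(Y_C). \tag{6.2}$$

Suppose that $w\geq 2$ is even and $\alpha\ge2$, or that $w\geq 3$ is odd and $\alpha\ge3$. For any $i\neq l$, we can apply (6.2) to two sets differing by $\{i,l\}$. This gives $a_i+a_l\equiv2\xi$, and so $a_i\cdot a_l=0$. As $C$ is arbitrary, $A\to T$ is étale. This is impossible, since $A$ is connected and $T$ is simply connected.

The remaining possibilities are $(\alpha,w)=(4,1)$, $(\alpha,w)=(3,1)$, $\alpha=2$ with $w$ odd, and $\alpha=1$.

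**Step 4: the remaining cases.**

*Case $(\alpha,w)=(4,1)$.* The curves $S_f$ have degree 1, so $Z=\emptyset$. Put $H=K_{Y/T}-L$, which has degree 1 on $f$. By relative duality, $\varepsilon$ is a surjection from the direct image of $H$ onto $\mathcal O_T$. It defines a section $\Theta\subset Y$ on which $H$ is trivial.

On each $f$, the torsor has a rational section with a single simple pole, at $\Theta\cap f$. By the claim in Step 3 with $|I|=1$, the section $\Theta$ misses $A$.

Hence $Y=\mathbb P_T(\mathcal O\oplus\mathcal O(D))$, with $A\in|4H|$ and $L=D-3H$. The class of $D$ is effective and nonzero, because $A$ is smooth and connected. So $H^1(Y,L)=H^0(T,\mathcal O\oplus\mathcal O(-D))=\mathbb C$.

The variety constructed from $(T,D,A)$ in [C26, §6] has the same $Y$, $A$ and $L$, and has $\varepsilon\neq0$. So it is $X$. It is shown there that this variety is Fano if and only if $-K_T-2D$ and $-K_T+D$ are ample. So $X$ is of type III.

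*Case $(\alpha,w)=(3,1)$.* Since $L\cdot f$ is odd, $\hat P$ has fibres $\mathbb F_1$. Lemma 4.1(c) gives a section $S_1$ with $L_1\cdot f=-2$. By Lemma 4.1(d), the model is adapted to $S_1$. Step 2 gives type II.

*Case $\alpha=2$, $w$ odd.* In the same way we get a section $S_1$ with $L_1\cdot f=-1$. Then $H^1(Y,L_1)=0$, so $\varepsilon_1=0$, and $\mathbb C^*$ acts on $X'$ over $Y$. Both fixed sections are covered by curves of degree 1 in fibres over $T$, so they miss $Z$. Since $Z$ is closed and invariant, $Z=\emptyset$. So $X$ is of type I.

*Case $\alpha=1$, $w$ odd.* In $P$, the curve $S_f$ has positive even square $w+1$. So $P=Y\times_TY'$, and $S$ is the graph of a finite morphism $\phi\colon Y\to Y'$. It misses the centre $(A,A')$, so the divisor $\phi^{-1}(A')$ misses $A$. Lemma 4.2 gives type I.

*Case $\alpha=1$, $w\ge2$ even.* Write $w+2=2j$, so that $j\ge2$. By (6.2) with $I=\emptyset$, we have $L\equiv-2j\xi=jK_{Y/T}$. So no curve has $L$-degree 1, and Proposition 6.1 gives $Z=\emptyset$.

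Here $\hat P=Y\times_TY'$, and $S$ is the graph of a finite morphism $\phi\colon Y\to Y'$ with $\phi^*\xi'\equiv j\xi$. The centre is $(A,A')$ with $A'=\phi(A)$. The ramification divisor of $\phi$ has class $2(j-1)\xi$. So $\xi$ and $\xi'$ are effective classes.

Write $\xi|_A\equiv\lambda$. Then $A'\equiv\xi'+j\lambda$. The model $X\to Y'$ is adapted to the transform of $A\times_TY'$, and this section has $L'\equiv-2\lambda$. Hence
$$A'\equiv\xi'-\tfrac j2L' .$$
So any covering family of curves $f'$ on $Y'$ with $L'\cdot f'\le-2$ has $A'\cdot f'\ge j\geq 2$.

Now repeat the whole proof for the model $X\to Y'$. The last inequality shows that the present case cannot occur again. So $X$ is of type I, II or III. ∎

## 7. Proof of the main theorems

### The classification

Let $\varphi$ be as in (T4). If $\varphi$ is smooth, Theorems 5.1 and 6.2 show that $X$ is of type I, II, III or V.

Otherwise [C26, Theorem 1.4] gives a flat del Pezzo fibration $X\to T$, with $T$ smooth and $\rho_X-\rho_T=3$, and two cases. In case (i), [C26, Theorem 1.5] shows that $X$ is of type III.

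In case (ii) the general fibre has degree 5. By [C26, §4], there are four exceptional $\mathbb P^1$-bundles, which we name $E_1,E_2,F_1,F_2$, with fibres $e_i\subset E_i$ and $f_i\subset F_i$. They have the following properties.

- $F_1$ and $F_2$ are disjoint. They are the loci of two adjacent extremal rays over $T$, whose contractions are smooth blow-downs. Each $F_i$ cuts two $(-1)$-curves on a general fibre.
- Each $E_i$ is a $\mathbb P^1$-bundle over $T$.
- $E_i\cdot f_i=1$ and $F_i\cdot e_i=2$. For $i\neq j$, we have $E_i\cap F_j=\emptyset$.

Contract $F_1$ and $F_2$ to disjoint smooth subvarieties $B_1,B_2$ of a manifold $W$. The elementary contraction $W\to T$ is equidimensional. Its general fibre is $\mathbb P^2$, on which $E_i$ cuts a line. So $W\to T$ is a $\mathbb P^2$-bundle by [F87, Lemma 2.12], and the images of the $E_i$ are bundles of lines.

The subvariety $B_1$ lies in $E_1$ and misses $E_2$. So the two lines are distinct in every fibre, and they meet in a section. This section misses both bisections $B_i$. Together with the centres of mass of $B_1$ and $B_2$, it gives three sections in general position.

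These three sections split $W$ and put $B_1,B_2$ in the form stated in IV. The divisor of $b_i$ is smooth because $B_i$ is smooth. It is non-empty because $B_i$ is connected and $T$ is simply connected.

Let $H$ be the tautological class, so that $z$ is a section of $H$ and $s_i$ is a section of $H-M_i$. Then
$$-K_X=-K_T+3H-M_1-M_2-F_1-F_2 .$$
On $E_1\cap E_2\cong T$, this restricts to $-K_T-M_1-M_2$.

On $B_1$ we have $H=M_1$, and the normal bundle of $B_1$ is $2M_1\oplus(M_1-M_2)$. So $F_1$ has two disjoint sections, on which $-K_X$ restricts to the pull-backs of $-K_T-M_2$ and $-K_T+M_1$. The first of these sections is $F_1\cap E_1$. Symmetric statements hold for $F_2$.

Hence the five divisors in IV are ample. Adding $-K_T+M_1$ and $-K_T-M_1$ shows that $T$ is Fano. So $X$ is of type IV.

### The converse

We use the Zariski–Fujita theorem: a line bundle that is ample on its stable base locus is semiample [F83]. If it is also positive on every curve, it is ample.

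**Types I and II.** Put $T=Y$ in type I. In both types, $-K_Y+L$ is the pull-back of an ample divisor on $T$, and the fibres of $X'\setminus(S\cup\hat E)\to T$ are affine.

Let $\Pi\subset X$ be the union of the $\mathbb P^{r+1}$-bundles that replace the $\Sigma$. The fibres of $X\to\bar Y$ are conics or unions of two copies of $\mathbb P^{r+1}$, and $-K_X$ is ample on them. So $X$ is projective.

By (3.2), the stable base locus of $-K_X$ lies in $S\cup\hat E\cup\Pi$. We check that $-K_X$ is ample on each piece.

- On $S\cong Y^+$ it is ample by hypothesis.
- The bundle $\hat E$ has the disjoint sections $\hat E\cap S$ and $\hat E\cap E$. On the second, $-K_X$ is $-K_Y|_A$, which is ample. Since $-K_X\cdot\hat e=1$, it is ample on $\hat E$.
- We have $N_{\Sigma/X'}=N_{\Sigma/S}\oplus N_{S/X'}|_\Sigma$. So $\Pi$ is spanned by the subbundle $\Pi\cap S$ and a disjoint section $\Pi_0$. The class $L+S+\hat E$ is trivial on $S\subset X'$, hence on $\Pi$. So $-K_X|_{\Pi_0}$ is the pull-back of $-K_{\bar Y}$ under a finite map, and is ample. Since $-K_X$ has degree 1 on lines, it is ample on $\Pi$.

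Thus $-K_X$ is semiample.

Let $C$ be a curve not contained in $S\cup\hat E\cup\Pi$. All three terms of (3.2) are non-negative on $C$. Suppose they all vanish. Then $C$ misses $S\cup\hat E$. It also misses $\Pi$, which is the stable base locus of $-K_Y+L$ on $X$, since this class has degree $-1$ on the lines of $\Pi$. So $C$ is a complete curve in an affine fibre, which is impossible.

Hence $X$ is Fano. Since $\rho_S=\rho_X-2$, we have $\delta_X\ge2$.

**Type III.** This is proved in [C26, §6].

**Type IV.** Let $F_i$ be the exceptional divisor over $B_i$. Let $E_1$ and $E_2$ be the transforms of $\{s_2=0\}$ and $\{s_1=0\}$.

The restrictions computed above show that $-K_X$ is ample on $F_1$, on $F_2$ and on $E_1\cap E_2$. On the $\mathbb P^1$-bundle $E_i$, it has fibre degree 1 and is ample on the two disjoint multisections $E_1\cap E_2$ and $E_i\cap F_i$. So it is ample on $E_i$ [C26, Lemma 2.7].

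Moreover
$$-K_X=(-K_T+M_2)+2E_1+E_2+F_1 ,$$
and every curve in a fibre over $T$ meets $E_1\cup E_2\cup F_1$. So $-K_X$ is semiample and positive on all curves. Since $F_1$ misses both $F_2$ and $E_2$, we have $\delta_X\geq 2$.

**Type V.** The threefold $M$ is Fano with $\rho_M=4$, and it contains a ruled surface of Picard number 2. So $T\times M$ is Fano with $\delta\ge2$.

This completes the proof of Theorem 1.1. ∎

### Proof of Theorem 1.2

Part (1) is Proposition 3.1. For (2), it remains only to give an example.

Take $T=\mathbb P^2$ and $M_1=M_2=\mathcal O(1)$ in IV. This gives a Fano fourfold with $\rho_X=4$. It has $\delta_X=2$, because $\delta_X\ge3$ would force $\rho_X\ge5$ by [C12, CRS].

The pencil of conics spanned by $s_1s_2$ and $z^2-b_1s_1^2-b_2s_2^2$ makes $X$ a conic bundle. Contracting $E_1$ is a special MMP of type (b) for $-F_1$, and the resulting elementary conic bundle has singular fibres. The generic fibre of $X\to T$ is the plane blown up at two points of degree 2. This is case (ii). ∎
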